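# A short proof that countable graphs are majority choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anholcer, Bosek and Grytczuk proved that every countable graph is majority 4-choosable, and Haslegrave improved 4 to 3. We prove the stronger result in three short paragraphs, with no lemmas and no passage to sublists. The idea is to minimise the number of monochromatic edges among colourings that are proper on a fixed forest. The same forest gives a direct proof that countable digraphs are majority 4-choosable. The method also extends to arbitrary cardinalities, which proves Haslegrave's conjecture that every graph is majority 3-choosable.

## 1. Introduction

Graphs and digraphs have no loops or parallel edges, though a digraph may contain two opposite edges. In a vertex colouring, an edge is *bad* if its ends have the same colour, and *good* otherwise. A vertex is *happy* if it has at least as many good edges as bad edges, compared as cardinals. In a digraph only outgoing edges count. Thus a vertex of infinite degree (or out-degree) $\kappa$ is happy exactly when it has $\kappa$ good edges.

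A graph or digraph is *majority $k$-choosable* if, whenever each vertex $v$ has a list $L(v)$ of $k$ colours, some colouring from the lists makes every vertex happy. Majority $k$-choosability implies majority $(k+1)$-choosability.

### Previous results

Lovász [6] showed that two colours suffice for a finite graph: take a colouring with the fewest bad edges. His argument also works for lists. Shelah and Milner [7] proved that three colours, common to all vertices, suffice for every graph, and that some uncountable graphs need three.

The main theorem of Anholcer, Bosek and Grytczuk [1] is that **every countable graph is majority 4-choosable**. Their proof uses a lemma on choosing sublists, a weighted extension of Lovász's theorem, and a three-stage colouring of three classes of vertices. They also prove the theorem for countable digraphs, using a weighted theorem on finite digraphs from [2].

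The simplest previous proof I know is due to Haslegrave [4], who showed that countable graphs are majority 3-choosable. He first proves a sublist lemma by a recursion over all triples consisting of an infinite neighbourhood, a colour and an integer. The lemma shrinks the lists so that every colour is missing from infinitely many lists in every infinite neighbourhood. He then applies Lovász's argument and compactness to the new lists. For general digraphs his method needs lists of size 5. He notes that the sublist lemma fails without countability, and conjectures that every graph is nevertheless majority 3-choosable.

### What is new

We give simpler proofs of two known theorems.

**Theorem 1.** *Every countable graph is majority 3-choosable, and hence majority 4-choosable.*

**Theorem 2.** *Every countable digraph is majority 4-choosable.*

The proof of Theorem 1 keeps Lovász's argument and compactness, but eliminates the sublist lemma on which both earlier proofs rest. The lists are never changed and the colours are never enumerated. The only preparation is to choose a forest, which does not depend on the lists. The proof of Theorem 2 replaces the sublist lemma, the weighted lemma and the appeal to [2] by two greedy passes.

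Dropping the sublist lemma also removes the obstacle to uncountable graphs. To my knowledge, the following result is new.

**Theorem 3.** *Every graph, of any cardinality, is majority 3-choosable. Every digraph, of any cardinality, is majority 4-choosable.*

The first statement is Haslegrave's conjecture. It contains the three-colour theorem of Shelah and Milner, and their examples show that it is best possible.

Section 2 alone is a complete proof of the main theorem of [1].

## 2. Countable graphs

**Proof of Theorem 1.** Let the vertices be positive integers, each with a list of three colours. Let the vertices of infinite degree take turns, in a sequence giving each of them infinitely many turns. On its turn, $u$ adopts as a *child* a neighbour $v>u$ that has not yet been adopted, and becomes its *parent*. Call a colouring of the graph from the lists *admissible* if no child has its parent's colour. Colouring greedily in increasing order gives an admissible colouring.

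For each $n$, let $c_n$ be an admissible colouring with the fewest bad edges inside $\{1,\dots,n\}$. The lists are finite, so some subsequence of $(c_n)$ converges pointwise to a colouring $c$. This colouring is admissible. Every vertex of infinite degree has infinitely many children, so it is happy in $c$.

Suppose that a vertex $v$ of finite degree is unhappy in $c$. Choose $n$ so that $v$ and its neighbours lie in $\{1,\dots,n\}$ and have the same colours in $c_n$ as in $c$. In $c_n$, recolour $v$ from its list, avoiding its present colour and that of its parent, if any. Since $v$ has no children, the result is admissible. The bad edges at $v$, which were more than half of its edges, all become good. So the number of bad edges inside $\{1,\dots,n\}$ falls, contrary to the choice of $c_n$. ∎

Taking turns is the standard diagonal device for graphs with all degrees infinite, and it also underlies the sublist lemmas of [1, 4]. Here it reserves edges instead of deleting colours.

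## 3. Countable digraphs

Write $N(v)$ for the set of out-neighbours of $v$, and $d(v)=|N(v)|$. A *pair* is a set of two colours.

We choose a pair for each vertex in a forward pass, and a colour from that pair in a backward pass. For finite digraphs this idea is implicit in the induction of [2] and explicit in the two-sweep algorithm of Fuchs and Kuhn [3]. Two opposite greedy passes already appear in [5]. The new point is that infinite out-degrees need just one extra rule: a child's pair must differ from its parent's pair.

**Proof of Theorem 2.** Let the vertices be positive integers, each with a list of four colours. As in Section 2, let each vertex of infinite out-degree adopt infinitely many larger out-neighbours, with no vertex adopted twice.

*Step 1: choose pairs.* We choose pairs $P(v)\subset L(v)$ in increasing order of $v$. There are three ways to split $L(v)$ into two disjoint pairs, and any given pair occurs in at most one of them. Take a splitting in which the pair of $v$'s parent, if any, does not occur.

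If $d(v)$ is infinite, let $P(v)$ be either half. If $d(v)$ is finite, let $P(v)$ be a half satisfying

$$\sum_{w\in N(v),\ w<v}|P(v)\cap P(w)|\ \le\ |\{w\in N(v):w<v\}|. \tag{1}$$

Such a half exists because each $w$ contributes at most 2 in total to the sums for the two halves. Since children's pairs differ from their parents' pairs,

$$|\{w\in N(u):P(w)\ne P(u)\}|=d(u)\quad\text{whenever $d(u)$ is infinite.} \tag{2}$$

*Step 2: infinite out-degrees.* Let $d(u)$ be infinite. Each pair different from $P(u)$ omits a colour of $P(u)$. By (2), one of the two colours of $P(u)$ is therefore missing from the pairs of $d(u)$ out-neighbours. Fix this colour for $u$.

Let $X$ be the set of all colourings from the pairs that use these fixed colours. Every vertex of infinite out-degree is happy in every member of $X$. The set $X$ is a product of nonempty finite sets, so it is compact. The happiness of a vertex of finite out-degree depends on finitely many coordinates. It therefore suffices to find, for each finite set $S$ of such vertices, a member of $X$ in which all vertices of $S$ are happy.

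*Step 3: finite out-degrees.* Start with any $c\in X$ and recolour the vertices of $S$ in decreasing order. On reaching $v$, define for each $x\in P(v)$

$$r(x)=|\{w\in N(v):w<v,\ x\in P(w)\}|+|\{w\in N(v):w>v,\ c(w)=x\}|,$$

where $c$ is the current colouring. By (1), the two values of $r$ sum to at most $d(v)$. Give $v$ a colour $x\in P(v)$ with $r(x)\le d(v)/2$. From then on, only vertices smaller than $v$ are recoloured, and they stay within their pairs. So $v$ ends with at most $r(x)$ bad outgoing edges, and is happy. ∎

## 4. Arbitrary cardinalities

This section is not needed for Theorems 1 and 2. We work in ZFC and regard a graph as a digraph with each edge directed both ways.

Steps 2 and 3 did not use countability, so the task is to obtain (2) in general. We first need a transfinite way of taking turns. Below, $f(\alpha)=\beta$ will mean that turn $\alpha$ belongs to the vertex in position $\beta$. Sums and intervals are those of ordinals.

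**Lemma 4.** *Let $\theta$ be an uncountable cardinal. There is a partial function $f$ on $\theta$, with $f(\alpha)<\alpha$ wherever it is defined, such that for every $\beta<\theta$ and every infinite cardinal $\kappa<\theta$, there are $\kappa$ ordinals $\alpha\in(\beta,\beta+\kappa)$ with $f(\alpha)=\beta$.*

**Proof.** For $\alpha>0$, let $t(\alpha)$ be the least cardinality of an interval $[\delta,\alpha)$ with $\delta<\alpha$. Let $\mu$ be either 1 or an infinite cardinal. Every nonempty final segment of $\mu$ has cardinality $\mu$, so $t(\delta+\mu)=\mu$ for every $\delta$. Write $\mu^*$ for the least infinite cardinal greater than $\mu$. This cardinal is regular.

For each such $\mu$ with $\mu^*<\theta$, cut $\theta$ into consecutive intervals of order type $\mu^*$. Let $B$ be one of them. If $\delta\in B$, then $\delta+\mu\in B$. Hence the set

$$T=\{\alpha\in B:\alpha>0,\ t(\alpha)=\mu\}$$

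is cofinal in $B$, and $|T|=\mu^*$ by regularity. Partition $T$ into sets $T_\beta$, for $\beta\in B$, each of size $\mu^*$. Put $f(\alpha)=\beta$ for all $\alpha\in T_\beta$ with $\alpha>\beta$. Different choices of $(\mu,B)$ give disjoint sets $T$, so $f$ is well defined.

Fewer than $\mu^*$ elements of $T_\beta$ are at most $\beta$, and the rest lie in $(\beta,\beta+\mu^*)$. This proves the assertion when $\kappa=\mu^*$, that is, when $\kappa$ is $\aleph_0$ or an infinite successor cardinal. Every other infinite cardinal is the supremum of the infinite successor cardinals below it, so the assertion follows for it too. ∎

**Lemma 5.** *In any digraph, one can well-order the vertices and give each vertex at most one parent, so that:*

1. *every child is a later out-neighbour of its parent;*
2. *every vertex of infinite out-degree $\kappa$ has $\kappa$ children or $\kappa$ earlier out-neighbours.*

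**Proof.** Take $f$ from Lemma 4, with $\theta$ greater than the number of vertices. List the vertices without repetition as $v_0,v_1,\dots$ by transfinite recursion, stopping when none remain. At step $\alpha$, if $f(\alpha)$ is defined and $v_{f(\alpha)}$ has an unlisted out-neighbour, let $v_\alpha$ be such an out-neighbour and make it a child of $v_{f(\alpha)}$. Otherwise let $v_\alpha$ be any unlisted vertex, with no parent.

Suppose that $v_\beta$ has infinite out-degree $\kappa$ and fewer than $\kappa$ earlier out-neighbours. Before any step $\alpha\in(\beta,\beta+\kappa)$, fewer than $\kappa$ vertices have been listed after $v_\beta$, so $v_\beta$ still has an unlisted out-neighbour. Thus all these steps take place, and $v_\beta$ gains a child at each of the $\kappa$ steps among them with $f(\alpha)=\beta$. ∎

**Proof of Theorem 3.** Take the order and the parents from Lemma 5. We choose pairs $P(v)\subset L(v)$ by recursion along this order.

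Suppose that $v$ has infinite out-degree $\kappa$ and has $\kappa$ earlier out-neighbours. Call a pair $Q$ *dominant at $v$* if fewer than $\kappa$ of these earlier out-neighbours $w$ have $P(w)\neq Q$. At most one pair is dominant at $v$, since a set of size $\kappa$ is not the union of two smaller sets. At all other vertices, no pair is called dominant.

At each vertex, forbid its parent's pair and its dominant pair, when these exist. Thus at most two pairs are forbidden. Any choice that avoids the forbidden pairs satisfies (2). Indeed, by Lemma 5, a vertex $u$ of infinite out-degree either has $d(u)$ children, all with pairs different from $P(u)$, or has $d(u)$ earlier out-neighbours. In the latter case $d(u)$ of them have pairs different from $P(u)$, because $P(u)$ is not dominant.

*Graphs with lists of size three.* Each list contains three pairs, so we can always choose one that is not forbidden. Define $X$ as in Step 2 of Section 3. Given a finite set $S$ of vertices of finite degree, only finitely many edges meet $S$. Choose a member of $X$ in which as few of these edges as possible are bad. Every $v\in S$ is happy, since otherwise switching $v$ to the other colour of $P(v)$ would lower this number. The compactness argument of Step 2 finishes the proof.

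*Digraphs with lists of size four.* Each forbidden pair rules out at most one of the three splittings of $L(v)$, so some splitting contains no forbidden pair. Choose $P(v)$ from its two halves as in Step 1. Then (1) and (2) hold, and Steps 2 and 3 apply word for word. ∎

## References

[1] M. Anholcer, B. Bosek and J. Grytczuk, Majority choosability of countable graphs, *European J. Combin.* 117 (2024), 103829. Comparisons here refer to the March 2020 version, arXiv:2003.02883.

[2] M. Anholcer, B. Bosek and J. Grytczuk, Majority choosability of digraphs, *Electron. J. Combin.* 24(3) (2017), P3.57.

[3] M. Fuchs and F. Kuhn, Simpler and more general distributed coloring based on simple list defective coloring algorithms, arXiv:2405.04648 (2024).

[4] J. Haslegrave, Countable graphs are majority 3-choosable, arXiv:2003.10408 (2020).

[5] S. Kreutzer, S. Oum, P. Seymour, D. van der Zypen and D. R. Wood, Majority colourings of digraphs, *Electron. J. Combin.* 24(2) (2017), P2.25.

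[6] L. Lovász, On decomposition of graphs, *Studia Sci. Math. Hungar.* 1 (1966), 237–238.

[7] S. Shelah and E. C. Milner, Graphs with no unfriendly partitions, in *A Tribute to Paul Erdős*, Cambridge University Press, 1990, 373–384.
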